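\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{noname}[theorem]{}

\newcommand{\ck}{\mathcal{K}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ba}{\mathbf{a}}
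\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\title{Ultrafilter Monads and Small Codense Subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the codensity monad of the $\lambda$-presentable objects of a locally presentable category is given by $\lambda$-complete ultrafilters. For all sufficiently closed $\lambda$ this holds in every Grothendieck topos, Grothendieck abelian category and locally finitely presentable additive category. In a variety with a Taylor term it holds iff the variety is affine or $\lambda$ is strongly compact. We deduce that a nontrivial variety with a Taylor term has a small codense subcategory iff it is affine and the measurable cardinals do not form a proper class. We also compute the codensity monad of finitely presentable groups.
\end{abstract}

\maketitle

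\section{Introduction}

We determine, for large classes of locally presentable categories $\ck$, when the codensity monad $\TT_\lambda$ of the full embedding
$$\ck_\lambda\hookrightarrow\ck$$
of $\lambda$-presentable objects is given by ultrafilters, and when it is trivial.

For sets, $\TT_\omega$ is the ultrafilter monad \cite{KG}. For vector spaces it is double dualization, as shown by Leinster \cite{L}, who asked what happens for other algebraic theories. Ad\'amek and Sousa \cite{AS} described $\TT_\omega$ by generalized ultrafilters for posets, semilattices, graphs and several further categories. For uncountable $\lambda$ they discuss sets and vector spaces, where $\lambda$-complete ultrafilters appear. Here the subject meets a problem going back to Isbell \cite{I1,I2}: which categories have a small codense subcategory? Equivalently, when is $\TT_\lambda$ trivial for some $\lambda$? For sets and for vector spaces this happens precisely under the assumption
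\begin{enumerate}
\item[(M)] the measurable cardinals do not form a proper class.
\end{enumerate}

A $\lambda$-complete ultrafilter on an object $X$ has a limit in $T_\lambda X$. We call $\TT_\lambda$ an \textit{ultrafilter monad} if these limits always generate $T_\lambda X$. We find two different reasons for this to happen, provided that $\lambda$ is sufficiently closed under exponentiation (Notation \ref{N:closed}).

The first reason is compactness: if $\lambda$ is strongly compact, then $\TT_\lambda$ is an ultrafilter monad, whatever $\ck$ is (Theorem \ref{T:compact}). The second reason needs no large cardinals: $\TT_\lambda$ is an ultrafilter monad whenever $\ck$ has \textit{enough cells} (Theorem \ref{T:cells}). This covers all Grothendieck toposes, all Grothendieck abelian categories, all locally finitely presentable additive categories and all affine varieties. Consequently Isbell's theorem holds in each of them: apart from preorders, they have a small codense subcategory iff (M) holds.

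In classical algebra there is no third reason. Let $\cv$ be a nontrivial variety with a Taylor term, i.e., one satisfying some nontrivial idempotent Mal'cev condition. Examples are all varieties of groups, rings, modules, Lie algebras, quasigroups, lattices or semilattices. We prove in Theorem \ref{T:main} that, for sufficiently closed $\lambda$,
$$\TT_\lambda\text{ is an ultrafilter monad}\iff \cv\text{ is affine or $\lambda$ is strongly compact},$$
and that
$$\cv\text{ has a small codense subcategory}\iff \cv\text{ is affine and (M) holds}.$$
Thus the examples of \cite{AS}, which look alike for $\lambda=\omega$, are of two kinds. For sets, $M$-sets and vector spaces the description by ultrafilters persists at larger cardinals. For posets and semilattices it persists only at the strongly compact ones.

In the last section we return to $\lambda=\omega$ and answer Leinster's question about the monad for groups. We do not answer it for all varieties, nor do we classify the varieties without a Taylor term.

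\vspace{3mm}

\textbf{On codensity monads.} We write $T$ for the functor of $\TT_\lambda$ and use only its description as a limit:
$$TX=\lim\big(X/\ck_\lambda\to\ck\big),$$
with projections $\psi_a:TX\to A$ indexed by the morphisms $a:X\to A$, $A\in\ck_\lambda$. The unit and the action on morphisms are determined by $\psi_a\cdot\eta_X=a$ and $\psi_a\cdot Tf=\psi_{a\cdot f}$. The subcategory $\ck_\lambda$ is \textit{codense} if $\eta$ is invertible. A full subcategory containing a codense one is codense \cite[Theorem 5.13]{Kelly}.

\vspace{3mm}

\textbf{Related work.} The closest earlier results concern sets and vector spaces. For these, sufficiency of (M) is due to Isbell \cite{I1,I2}, for necessity see \cite{I1} and Rosick\'y \cite{R}, and the monads $\TT_\lambda$ are computed in \cite{ABCPR}. Lenke, Urbat, Milius and Wittrock \cite{LUMW} derive many codensity monads from dualities; our method needs no duality or dualizing object. Another recent link between presentability and measurable cardinals is found in \cite{GPR}.

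The extraction of ultrafilters from supports in Section \ref{S:monad} descends from the theorem of \L o\'s and Eda \cite{EM}. Our subcomplexes are a variant of the good colimits of \cite{MRV}. The condition of having enough cells is a form of cofibrant generation, which \cite{LRV} relates to model-theoretic stability. Section \ref{S:var} rests on a theorem of Kearnes and Szendrei \cite{KS}, and it borrows the ideas of absorption from \cite{BKS} and of weak independence from \cite{DKS}.

\section{Convergent ultrafilters}

Throughout, $\ck$ is a locally presentable category \cite{AR}, and $\lambda$, $\mu$, $\kappa$ are infinite regular cardinals. Varieties are finitary and one-sorted. We work in ZFC.

\begin{notation}\label{N:closed}
Given an infinite cardinal $\nu$, we call $\lambda$ \textit{$\nu$-closed} if $\lambda>\nu$ and $\alpha^\nu<\lambda$ for all $\alpha<\lambda$. Examples are $(2^\rho)^+$ for $\rho\geq\nu$, and all inaccessible cardinals above $\nu$. A statement holds for \textit{sufficiently closed} $\lambda$ if there is $\nu$, depending only on the category, such that it holds for all $\nu$-closed $\lambda$.
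\end{notation}

\begin{lemma}\label{L:size}
Let $\ck$ be locally $\mu$-presentable. For sufficiently closed $\lambda$, an object $A$ is $\lambda$-presentable iff $|\ck(G,A)|<\lambda$ for all $G\in\ck_\mu$.
\end{lemma}

\begin{proof}
Let $\nu\geq\mu$ bound the number of morphisms of a skeleton of $\ck_\mu$. The object $A$ is the colimit of the $\mu$-filtered diagram $\ck_\mu/A\to\ck$. If the hom-sets are as stated, this diagram is $\lambda$-small, so $A\in\ck_\lambda$.

Conversely, since $\lambda$ is $\nu$-closed, any fewer than $\lambda$ objects of the diagram lie in a $\lambda$-small, $\mu$-filtered full subdiagram. Hence $A$ is a $\lambda$-directed colimit of the colimits of such subdiagrams. If $A\in\ck_\lambda$, it is a retract of one of them, and $G$ has fewer than $\lambda$ morphisms into that one.
\end{proof}

\begin{definition}\label{D:ultra}
(1) An ultrafilter $\cu$ on a hom-set $\ck(G,X)$ is \textit{convergent} if for every $a:X\to A$ in $X/\ck_\lambda$ the composite $a\cdot x$ is the same for $\cu$-almost all $x$. These values form a cone. We thus get a morphism $\lim\cu:G\to TX$ with
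$$\psi_a\cdot\lim\cu=a\cdot x\qquad\text{for $\cu$-almost all $x$.}$$
If $G\in\ck_\lambda$ and $\cu$ is $\lambda$-complete, we call $\lim\cu$ an \textit{ultralimit}.

(2) $\TT_\lambda$ is an \textit{ultrafilter monad} if, for every $X$, the ultralimits do not all factorize through a proper subobject of $TX$.
\end{definition}

\begin{remark}\label{R:lim}
The principal ultrafilter at $x$ has the limit $\eta_X\cdot x$. For $f:X\to Y$, the image of $\cu$ under composition with $f$ has the limit $Tf\cdot\lim\cu$. In the situation of Lemma \ref{L:size}, every $\lambda$-complete ultrafilter on $\ck(G,X)$ with $G\in\ck_\mu$ is convergent.
\end{remark}

\begin{examples}\label{E:var}
(a) In $\Set$ the passage $\cu\mapsto\lim\cu$ is a bijection between the $\lambda$-complete ultrafilters on $X$ and the elements of $TX$, see \cite{ABCPR}.

(b) In a variety, $\TT_\lambda$ is an ultrafilter monad iff \textit{every element} of $TX$ is the limit of a convergent $\lambda$-complete ultrafilter on the underlying set of $X$. Here we view elements as morphisms from the free algebra on one generator.

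To see this, note that such limits form a subalgebra. Indeed, for an $n$-ary operation $\sigma$, the image under $\sigma$ of the product ultrafilter $\cu_1\otimes\dots\otimes\cu_n$ is $\lambda$-complete and converges to $\sigma(\lim\cu_1,\dots,\lim\cu_n)$. Evaluation at the elements of $G$ shows that this subalgebra contains the image of every ultralimit $G\to TX$. The same criterion holds in $\Pos$, where these limits form a subposet.
\end{examples}

An uncountable $\lambda$ is \textit{strongly compact} if every $\lambda$-complete filter extends to a $\lambda$-complete ultrafilter. Such cardinals are inaccessible.

\begin{theorem}\label{T:compact}
For every locally presentable category, $\TT_\lambda$ is an ultrafilter monad for all sufficiently large strongly compact $\lambda$.
\end{theorem}

\begin{proof}
Let $\ck$ be locally $\mu$-presentable. It is co-wellpowered and has (strong epi, mono)-factorizations. So, up to isomorphism, there is only a set of cospans $P\xrightarrow{q}Q\xleftarrow{g}G$ with $P,G\in\ck_\mu$ and $q$ a strong epimorphism. Let $\lambda$ exceed their number and be large enough for Lemma \ref{L:size}. Then $\ck_\lambda$ is closed under subobjects and under products of fewer than $\lambda$ objects.

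(1) Let $E$ be the set of strong quotients $e:X\to A_e$ with $A_e\in\ck_\lambda$. Any fewer than $\lambda$ objects of $X/\ck_\lambda$ factorize through a common $e\in E$. Hence there is a $\lambda$-complete ultrafilter $\cw$ on $E$ such that each $a$ in $X/\ck_\lambda$ has the form $a=a_e\cdot e$ for almost all $e$.

(2) Let $\xi:G\to TX$ with $G\in\ck_\mu$. The images of the morphisms $e\cdot x$, where $x:P\to X$ and $P\in\ck_\mu$, form a $\mu$-filtered diagram of subobjects of $A_e$. Its colimit is a subobject through which $e$ factorizes, so it is $A_e$. Therefore $\psi_e\cdot\xi$ factorizes through one of these images. This gives a cospan $(q,g)$ as above and morphisms $x_e:P\to X$, $y_e:Q\to A_e$ with
$$e\cdot x_e=y_e\cdot q\qquad\text{and}\qquad\psi_e\cdot\xi=y_e\cdot g.$$
By $\lambda$-completeness the cospan is the same for almost all $e$.

(3) Let $x:P\to TX$ be the limit of the image of $\cw$ under $e\mapsto x_e$. For each $a$ and almost all $e$ we have $a_e\cdot y_e\cdot q=a\cdot x_e=\psi_a\cdot x$. Since $q$ is epic, $a_e\cdot y_e$ is almost constant. These values form a cone, and so define $y:Q\to TX$ with $y\cdot q=x$ and $y\cdot g=\xi$.

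A subobject of $TX$ containing the ultralimit $x$ contains $y$, because $q$ is a strong epimorphism. Hence it contains $\xi$. As $\ck_\mu$ is a strong generator, the proof is complete.
\end{proof}

\section{Categories with enough cells}

Given a set $\ci$ of morphisms, a \textit{relative cell complex} is a transfinite composite of pushouts of members of $\ci$.

\begin{definition}\label{D:cells}
A locally presentable category has \textit{enough cells} if its filtered colimits commute with finite limits, and there are a set $\ci$ of morphisms and a set $\cb$ of objects such that
\begin{enumerate}
\item[(i)] every relative cell complex is a regular monomorphism, and
\item[(ii)] every object is a retract of the codomain of a relative cell complex with domain in $\cb$.
\end{enumerate}
\end{definition}

\begin{examples}\label{E:cells}
(a) \textit{Grothendieck toposes and Grothendieck abelian categories} (cf.\ \cite{Beke}). Their monomorphisms are regular and are closed under pushouts and transfinite composites. Put $\cb=\{0\}$ and let $\ci$ consist of the inclusions of subobjects into quotients $Q$ of objects from a fixed generating set. Every object is a union of such quotients, which we adjoin one at a time: $Y\cup Q$ is the pushout of $Y\leftarrow Y\cap Q\to Q$.

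(b) \textit{Locally finitely presentable additive categories.} By the main theorem of \cite{LPRV}, their pure monomorphisms are the closure of a set $\ci$ under pushouts, transfinite composites and retracts. Pure monomorphisms are regular \cite[Proposition 2.31]{AR}, and $0\to X$ is pure. So we can take $\cb=\{0\}$.

(c) \textit{Affine varieties.} A variety $\cv$ is \textit{affine} if its algebras are abelian (see Section \ref{S:var}) and it has a \textit{Mal'cev term}, i.e., a term with $m(x,y,y)=x=m(y,y,x)$. Such a variety has the following structure \cite[Chapter 9]{FM}. The idempotent binary terms form a ring $R$. Every algebra with a chosen element $o$ is an $R$-module with zero $o$, where $x-y+z=m(x,y,z)$ and $rx=r(x,o)$. Every term operation has the form
$$t(x_1,\dots,x_n)=\textstyle\sum r_ix_i+t(o,\dots,o),$$
with $r_i\in R$ depending only on $t$. For a nonempty algebra $A$, this formula also defines the operations on any module under $A$. It thus identifies $A/\cv$ with $A/R\text{-}\mathsf{Mod}$.

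Let $\ci$ consist of the inclusions of nonempty subalgebras into algebras with two generators, and $\cb$ of the algebras with at most one generator. The pushouts involved are formed as for modules, which gives (i). For (ii), adjoin the subalgebras $\langle o,x\rangle$ to $\langle o\rangle$ one at a time, as in (a).
\end{examples}

For the rest of this section and in the next one, $\ck$ has enough cells. We fix $\mu$ such that $\ck$ is locally $\mu$-presentable and all objects occurring in $\ci$ and $\cb$ lie in $\ck_\mu$.

\begin{definition}
A \textit{complex} is the last object $X=X_\mu$ of a continuous chain $(X_\alpha)_{\alpha\leq\mu}$ with $X_0\in\cb$, together with a set $I=\coprod_{\alpha<\mu}I_\alpha$ of \textit{cells}. A cell $i\in I_\alpha$ has \textit{rank} $\alpha$, a \textit{shape} $k_i:P_i\to Q_i$ in $\ci$, and an \textit{attaching morphism} $p_i:P_i\to X_\alpha$. We require $X_\alpha\to X_{\alpha+1}$ to be the pushout of $\coprod_{i\in I_\alpha}k_i$ along the attaching morphisms. We denote by $q_i:Q_i\to X$ the resulting morphisms, and put $I_{<\alpha}=\bigcup_{\beta<\alpha}I_\beta$.

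A \textit{cellular map} between complexes $X$, $Y$ with $X_0=Y_0$ is a function $c$ between their sets of cells, preserving ranks and shapes, for which there is a morphism $c:X\to Y$ that is identical on $X_0$ and satisfies $c\cdot q_i=q_{c(i)}$.
\end{definition}

\begin{remark}\label{R:complex}
(1) Every object is a retract of a complex. Indeed, the small object argument with $\mu$ steps factorizes a relative cell complex $X_0\to Y$ as $X_0\to X\to Y$, where $X$ is a complex and $X\to Y$ has the right lifting property with respect to $\ci$. Hence $X\to Y$ is a split epimorphism.

(2) A morphism out of a complex is determined by its restrictions to $X_0$ and to the cells. These can be prescribed by recursion on rank, subject only to compatibility with the attaching morphisms.

(3) A cellular map restricts to morphisms $c_\alpha:X_\alpha\to Y_\alpha$. Since $Y_\alpha\to Y$ is monic, $c_\alpha\cdot p_i=p_{c(i)}$. So a cellular map is epic if it is surjective on cells, and is an isomorphism of complexes if it is bijective on cells.

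(4) A set $S\subseteq I$ is a \textit{subcomplex} if, recursively, $p_i$ for $i\in S\cap I_\alpha$ factorizes through the object built from $X_0$ and the cells of $S\cap I_{<\alpha}$. We then obtain a complex $X_S$. For subcomplexes $S\subseteq S'$ the morphism $X_S\to X_{S'}$ is a relative cell complex: attach the remaining cells in order of rank. In particular $X_S$ is a subobject of $X$.

(5) Unions of subcomplexes are subcomplexes. By (2), directed unions yield directed colimits. By induction on rank, a cellular map $c:X\to Y$ takes a subcomplex $S$ to a subcomplex $c[S]$, and restricts to a cellular map $X_S\to Y_{c[S]}$.
\end{remark}

\begin{lemma}\label{L:supp}
Let $X$ be a complex and $g:G\to X$ a morphism with $G\in\ck_\mu$. There is a least subcomplex through which $g$ factorizes, and it has fewer than $\mu$ cells. We denote it by $\supp g$.
\end{lemma}

\begin{proof}
(1) Every cell lies in a subcomplex with fewer than $\mu$ cells. Indeed, assume this for all ranks below $\alpha$. Then $X_\alpha$ is the $\mu$-directed colimit of such subcomplexes $S\subseteq I_{<\alpha}$. For $i\in I_\alpha$ the morphism $p_i$ factorizes through one of them, and $S\cup\{i\}$ is a subcomplex.

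It follows that $g$ factorizes through a subcomplex with fewer than $\mu$ cells. It remains to prove that subcomplexes are closed under intersections, and that these are the intersections of the corresponding subobjects.

(2) If $S$, $S'$ and $S\cap S'$ are subcomplexes, then $X_{S\cap S'}=X_S\cap X_{S'}$. The argument is that of Ringel \cite{Ri}. Put $A=X_{S\cap S'}$, $B=X_S$ and $C=X_{S'}$. By Remark \ref{R:complex}(2) we have $X_{S\cup S'}=B+_AC$.

Suppose $b:Z\to B$ and $c:Z\to C$ agree in $X$, and hence in $B+_AC$. Let $u,v:B\to B'$ be the cokernel pair of $A\to B$. The induced morphisms $B+_AC\to B'+_AC$ agree on $C$. So $u\cdot b$ and $v\cdot b$ agree in $B'+_AC$. The morphism $B'\to B'+_AC$ is a relative cell complex, thus monic, and we get $u\cdot b=v\cdot b$. Since $A\to B$ is a regular monomorphism, $b$ factorizes through $A$.

(3) Let $\mathcal S$ be a nonempty family of subcomplexes, and assume that $S=\bigcap\mathcal S$ is a subcomplex. We prove that $W=\bigcap_{S'\in\mathcal S}X_{S'}$ equals $X_S$. Well-order $I$ compatibly with rank, and let $I^\beta$ be the initial segment of length $\beta$. We show
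$$W\cap X_{S\cup I^\beta}\subseteq X_S$$
by induction on $\beta$. This is trivial for $\beta=0$. At limit ordinals use that filtered colimits commute with pullbacks.

For the successor step let $I^{\beta+1}=I^\beta\cup\{i\}$. If $i\in S$, nothing changes. Otherwise choose $S'\in\mathcal S$ with $i\notin S'$. Then
$$S'\cap(S\cup I^{\beta+1})=S\cup(S'\cap I^\beta)$$
is a subcomplex contained in $S\cup I^\beta$. By (2) we have $W\cap X_{S\cup I^{\beta+1}}\subseteq X_{S\cup I^\beta}$, and the induction hypothesis applies.

(4) The intersection $S$ is always a subcomplex. Suppose that $S\cap I_{<\alpha}$ is one, and let $i\in S\cap I_\alpha$. Then $p_i$ factorizes through all $X_{S'\cap I_{<\alpha}}$ with $S'\in\mathcal S$. By (3) it factorizes through $X_{S\cap I_{<\alpha}}$, as required.
\end{proof}

\begin{remark}\label{R:supp}
For a cellular map $c:X\to Y$ we have $\supp(c\cdot g)\subseteq c[\supp g]$. If $c$ is injective on $S=\supp g$, then equality holds, because $c$ restricts to an isomorphism of complexes $X_S\to Y_{c[S]}$.
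\end{remark}

\section{The codensity monad of the embedding $\ck_\lambda\hookrightarrow\ck$}\label{S:monad}

In this section $\lambda$ is $\nu$-closed, where $\nu\geq\mu+|\ci|$ is large enough for Lemma \ref{L:size}.

\begin{definition}
A \textit{colouring} of a complex $X$ is a cellular map $c:X\to X^c$, surjective on cells, onto a complex with fewer than $\lambda$ cells. Thus $c$ is epic and $X^c\in\ck_\lambda$. We write $c\leq d$ if the partition of $I$ induced by $d$ refines that induced by $c$.
\end{definition}

\begin{lemma}\label{L:colour}
Let $X$ be a complex.
\begin{enumerate}
\item Every partition of $I$ into fewer than $\lambda$ parts is refined by a colouring. In particular, any $\mu$ colourings have an upper bound.
\item For $c\leq d$ there is a unique cellular map $\pi_{dc}:X^d\to X^c$ with $c=\pi_{dc}\cdot d$.
\item $TX$ is the limit of the diagram of all $X^c$ and $\pi_{dc}$, with the limit cone $(\psi_c)$.
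\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h$ be a function on $I$ with fewer than $\lambda$ values. We construct $X^c$ recursively. Suppose $c_\alpha:X_\alpha\to X^c_\alpha$ is given, with $X^c_\alpha\in\ck_\lambda$. As the cells of rank $\alpha$ take the distinct triples
$$c(i)=\big(h(i),\ k_i,\ c_\alpha\cdot p_i\big)\qquad(i\in I_\alpha),$$
whose second entry is the shape and whose third entry is the attaching morphism. By Lemma \ref{L:size} there are fewer than $\lambda$ of them. Since $\mu<\lambda$ and $\lambda$ is regular, the recursion stays in $\ck_\lambda$ and yields a colouring. The last statement holds because the common refinement of $\mu$ such partitions has fewer than $\lambda$ parts.

(2) A morphism $a:X\to A$ factorizes through a colouring $d$ whenever $d(i)=d(i')$ implies $a\cdot q_i=a\cdot q_{i'}$. Indeed, define $\bar a$ as $a$ on $X_0$ and as $a\cdot q_i$ on the cell $d(i)$. This is compatible with the attaching morphisms, since by induction on rank
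$$\bar a\cdot p_{d(i)}=\bar a\cdot d_\alpha\cdot p_i=a\cdot p_i=a\cdot q_i\cdot k_i.$$
Now apply this to $a=c$.

(3) For $a:X\to A$ with $A\in\ck_\lambda$, the function $i\mapsto(k_i,a\cdot q_i)$ has fewer than $\lambda$ values. By (1) and the argument in (2), $a$ factorizes through a colouring. Colourings are epic and directed, so they form an initial subcategory of $X/\ck_\lambda$.
\end{proof}

\begin{theorem}\label{T:cells}
Let $\ck$ have enough cells. For sufficiently closed $\lambda$, the codensity monad $\TT_\lambda$ is an ultrafilter monad, and its unit is monic.
\end{theorem}

\begin{proof}
(i) Both properties pass from an object $X$ to its retracts. For the unit this follows from naturality. Let $r:X\to Y$ be a split epimorphism and let $W$ be a subobject of $TY$ containing all ultralimits. By Remark \ref{R:lim} its preimage under $Tr$ contains all ultralimits, so it is all of $TX$. Since $Tr$ is a split epimorphism, $W=TY$. We can therefore assume that $X$ is a complex.

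(ii) $\eta_X$ is monic. Let $g,g':G\to X$ be distinct, with $G\in\ck_\mu$. Choose a colouring $c$ that is injective on $S=\supp g\cup\supp g'$. Its restriction to $X_S$ is an isomorphism onto a subcomplex of $X^c$, hence monic. Thus $c\cdot g\neq c\cdot g'$.

(iii) Let $\xi:G\to TX$ with $G\in\ck_\mu$. For every colouring $c$ put
$$S_c=\supp(\psi_c\cdot\xi).$$
By Remark \ref{R:supp}, $S_c\subseteq\pi_{dc}[S_d]$ for $c\leq d$. We claim that there is a colouring $c_0$ such that $\pi_{dc_0}$ is injective on $S_d$ for all $d\geq c_0$.

If not, Lemma \ref{L:colour}(1) yields an increasing chain $(c^\alpha)_{\alpha<\mu}$ of colourings such that two cells of $S_{c^{\alpha+1}}$ are merged in $X^{c^\alpha}$, for every $\alpha$. Let $e$ be an upper bound of the chain. These two cells lift to a pair of cells of $S_e$ which is merged in $X^{c^\alpha}$ but not in $X^{c^{\alpha+1}}$. Distinct $\alpha$ give distinct pairs. This contradicts $|S_e|<\mu$.

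(iv) By Remark \ref{R:supp}, for $d\geq c\geq c_0$ the map $\pi_{dc}$ restricts to an isomorphism from the subcomplex $S_d$ onto $S_c$. Let $Z$ be the subcomplex of $X^{c_0}$ given by $S_{c_0}$. Inverting these isomorphisms, we get a compatible family of cellular maps $z_d:Z\to X^d$ for $d\geq c_0$. It defines a morphism
$$z:Z\to TX.$$
Each $\psi_d\cdot\xi$ is the composite of $z_d$ with the corestriction $G\to Z$ of $\psi_{c_0}\cdot\xi$. Hence $\xi$ factorizes through $z$.

(v) For every cell $j$ of $Z$, the morphism $z\cdot q_j$ is an ultralimit. Indeed, the sets
$$F_d=\{i\in I\mid d(i)=z_d(j)\}\qquad(d\geq c_0)$$
are nonempty and decrease with $d$. So they generate a filter $\cu$ on $I$. By Lemma \ref{L:colour}(1), every partition of $I$ into fewer than $\lambda$ parts has a part in $\cu$. This means that $\cu$ is a $\lambda$-complete ultrafilter.

All cells in $F_{c_0}$ have the shape of $j$. So $i\mapsto q_i$ transports $\cu$ to an ultrafilter on $\ck(Q_j,X)$. For $i\in F_d$ we have
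$$d\cdot q_i=q_{z_d(j)}=\psi_d\cdot z\cdot q_j.$$
Thus the limit of that ultrafilter is $z\cdot q_j$.

(vi) The restriction of $z$ to $X_0$ is the restriction of $\eta_X$, an ultralimit too. By Remark \ref{R:complex}(2), a subobject of $TX$ containing all ultralimits therefore contains $z$, and hence $\xi$. Since $\ck_\mu$ is a strong generator, that subobject is $TX$.
\end{proof}

\begin{corollary}\label{C:Isbell}
Let $\ck$ have enough cells and not be a preorder. Then $\ck$ has a small codense subcategory iff \textup{(M)} holds.
\end{corollary}

\begin{proof}
Assume (M), and take a sufficiently closed $\lambda$ above all measurable cardinals. Every $\lambda$-complete ultrafilter is principal, so all ultralimits factorize through the monomorphism $\eta_X$. By Theorem \ref{T:cells}, $\eta_X$ is invertible.

The converse is known (cf.\ \cite{R}), and we recall the argument. Let $\ca$ be small and codense. Since $\ca$ cogenerates, there are distinct morphisms $u,v:G\to A_0$ with $G\in\ck_\mu$ and $A_0\in\ca$. Suppose that $\cu$ is a non-principal $\kappa$-complete ultrafilter on a set $J$, where $\kappa$ exceeds $\mu$ and all $|\ck(G,A)|$ with $A\in\ca$.

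Form $X=\coprod_JG$ with injections $e_j$. By codensity there is $x:G\to X$ such that, for every $a:X\to A$ with $A\in\ca$, we have $a\cdot x=a\cdot e_j$ for almost all $j$. This $x$ factorizes through a subcoproduct over a set $S$ with $|S|<\mu$. Let $a$ have all components equal to $u$, and let $a'$ have the components $u$ on $S$ and $v$ elsewhere. Then $u=a\cdot x=a'\cdot x=v$, a contradiction.
\end{proof}

\section{Varieties}\label{S:var}

We now show that, for most varieties, the strongly compact cardinal of Theorem \ref{T:compact} cannot be avoided. The obstruction is the failure of a weak form of the term condition, cf.\ \cite{KK}.

\begin{definition}
An algebra is \textit{weakly abelian} if, for every term $t$ and all tuples $\ba,\bb,\bc,\bd$, whenever three entries of the matrix
$$\begin{pmatrix}t(\ba,\bc)&t(\ba,\bd)\\ t(\bb,\bc)&t(\bb,\bd)\end{pmatrix}$$
are equal, all four are. A congruence $\alpha$ is \textit{abelian} if equality in the first row implies equality in the second, whenever $\ba\mathrel\alpha\bb$ and $\bc\mathrel\alpha\bd$ componentwise. An algebra is \textit{abelian} if its largest congruence is. A variety is weakly abelian if all its algebras are.
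\end{definition}

\begin{examples}
A nontrivial semilattice is not weakly abelian: consider $x\vee y$ on a two-element chain. Hence neither are the varieties of monoids, lattices or Boolean algebras. For rings use $xy$, and for groups use the commutator.
\end{examples}

We need the theorem of Ketonen \cite{Ke}: an uncountable regular $\lambda$ is strongly compact iff every regular $\kappa\geq\lambda$ carries a $\lambda$-complete ultrafilter all of whose members have cardinality $\kappa$.

\begin{proposition}\label{P:obstruction}
Let $\cv$ be a variety that is not weakly abelian, and let $\lambda$ be uncountable and larger than the number of its operation symbols. If $\TT_\lambda$ is an ultrafilter monad, then $\lambda$ is strongly compact.
\end{proposition}

\begin{proof}
The category $\cv_\lambda$ consists of the algebras of cardinality below $\lambda$. Choose a finitely generated algebra $D$ with
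$$t(\ba,\bc)=v\neq u=t(\ba,\bd)=t(\bb,\bc)=t(\bb,\bd).$$
Given a regular $\kappa\geq\lambda$, let $X\subseteq D^\kappa$ be the algebra of eventually constant functions. We write $a|_ib$ for the function with value $a$ below $i$ and value $b$ from $i$ on, and similarly for tuples. Put $x_i=v|_iu$. Then
\begin{equation}\label{eq:min}
t(\ba|_i\bb,\ \bc|_j\bd)=x_{\min(i,j)}.
\end{equation}

(1) For every homomorphism $h:X\to A$ with $|A|<\lambda$, the sequence $h(x_i)$ is eventually constant. To prove this, colour $i<\kappa$ by the pair $\big(h(\ba|_i\bb),h(\bc|_i\bd)\big)$. There are fewer than $\kappa$ colours. So from some $i_0$ on, only colours occurring cofinally often appear. Given $i,j\geq i_0$, choose $i'>j$ with the colour of $i$, and $j'>i$ with the colour of $j$. By \eqref{eq:min},
$$h(x_i)=t\big(h(\ba|_i\bb),h(\bc|_{j'}\bd)\big)=t\big(h(\ba|_{i'}\bb),h(\bc|_j\bd)\big)=h(x_j).$$

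(2) The eventual values in (1) are compatible, so they form an element $\xi\in TX$. By Example \ref{E:var}(b), $\xi=\lim\cu$ for a $\lambda$-complete ultrafilter $\cu$ on $X$. Consider the homomorphisms $X\to D$ given by the $i$-th coordinate and by the eventual value. They send $\xi$ to $v$ and to $u$, respectively. Thus, for each $i$, almost every $x\in X$ has $x(i)=v$ and has the eventual value $u$.

Let $\rho(x)$ be the least point from which $x$ is constant. Then $\rho(x)>i$ for almost all $x$. So the image of $\cu$ under $\rho$ is a $\lambda$-complete ultrafilter on $\kappa$ containing no bounded set. Ketonen's theorem concludes the proof.
\end{proof}

\begin{example}\label{E:pos}
The same conclusion holds for $\Pos$ and uncountable $\lambda$. For regular $\kappa\geq\lambda$, every monotone map from the ordinal $\kappa$ to a poset of cardinality below $\lambda$ is eventually constant. This defines $\xi\in T\kappa$. An ultrafilter converging to $\xi$ contains all final segments of $\kappa$, as we see from their characteristic functions.
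\end{example}

A \textit{Taylor term} of a variety is an $n$-ary term $f$ with $f(x,\dots,x)=x$ such that, for every $k\leq n$, the variety satisfies an identity
\begin{equation}\label{eq:taylor}
f(\sigma)=f(\tau)\qquad\text{with $\sigma,\tau\in\{x,y\}^n$, $\ \sigma_k=x$, $\ \tau_k=y$.}
\end{equation}
It exists iff the variety satisfies a nontrivial idempotent Mal'cev condition \cite{T}. Mal'cev terms and semilattice operations are examples.

We use the following theorem of Kearnes and Szendrei \cite[Theorem 4.10]{KS}. Let a variety satisfy an idempotent Mal'cev condition that fails in the variety of semilattices. Then each of its abelian algebras is affine, and in particular has a Mal'cev term.

\begin{theorem}\label{T:affine}
Every weakly abelian variety with a Taylor term is affine.
\end{theorem}

\begin{proof}
Let $f$ be a Taylor term of $\cv$. Put $f_k(x,y)=f(y,\dots,y,x,y,\dots,y)$, with $x$ in position $k$.

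(1) \textit{A chain of terms.} Let $F$ be the free algebra on $x,y$, and let $\theta$ be the congruence generated by the pairs $(f_k(x,y),y)$. Denote by $a,b$ the images of $x,y$ in $F/\theta$. We have $f(\mathbf e)=b$ for all $\mathbf e\in\{a,b\}^n$, by induction on the number of entries $a$. For at most one such entry this is clear. If there are two or more, replace either or both of two of them by $b$, and use that $F/\theta$ is weakly abelian.

In particular $a=f(a,\dots,a)=b$, that is, $x\mathrel\theta y$. By Mal'cev's description of generated congruences, there are $s_0=x,s_1,\dots,s_\ell=y$ in $F$, ternary terms $p_j$ and indices $k_j$ with
\begin{equation}\label{eq:chain}
\{s_j,\ s_{j+1}\}=\big\{p_j(y,x,y),\ p_j(f_{k_j}(x,y),x,y)\big\}\qquad(j<\ell).
\end{equation}
Putting $x=y$, we see inductively that all $s_j$ and $p_j$ are idempotent.

(2) \textit{There is an idempotent term $m$ which is a Mal'cev operation on every class of every abelian congruence in $\cv$.} Let $\cw$ be the variety with operations $f,p_0,\dots,p_{\ell-1}$ defined by idempotence, by \eqref{eq:taylor}, and by the identities obtained from \eqref{eq:chain} by eliminating the $s_j$.

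This Mal'cev condition fails in the meet-semilattice $0<1$. There, $f$ would be a meet of at least two variables, so $f_k(1,0)=0$. Then \eqref{eq:chain} would give $s_j(1,0)=s_{j+1}(1,0)$ for all $j$, hence $1=0$.

The product of representatives of all abelian algebras of $\cw$ with two generators is abelian. By the theorem of Kearnes and Szendrei it has a Mal'cev term $m$. The Mal'cev identities have two variables, so $m$ works for all abelian algebras of $\cw$. The classes of abelian congruences in $\cv$ are such algebras.

(3) \textit{The derived congruence.} For a congruence $\alpha$ of an algebra $D\in\cv$, let $R(\alpha)$ be the set of all triples $(w,u,v)$ for which
$$t(\ba,\bc)=t(\ba,\bd)=w,\qquad t(\bb,\bc)=u,\qquad t(\bb,\bd)=v$$
for some term $t$ and some $\ba\mathrel\alpha\bb$, $\bc\mathrel\alpha\bd$. This is a subalgebra of $D^3$, symmetric in the last two entries. The three entries of a triple are $\alpha$-related, and $(w,u,u)\in R(\alpha)$ whenever $w\mathrel\alpha u$. Since $D$ is weakly abelian,
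\begin{equation}\label{eq:weak}
(u,u,v)\in R(\alpha)\quad\text{implies}\quad u=v.
\end{equation}
Let $\alpha'\subseteq\alpha$ be the transitive closure of the set of all pairs $(u,v)$ occurring in these triples. It is a congruence, and it is zero iff $\alpha$ is abelian.

(4) \textit{If $\gamma\subseteq\delta$, and both $\gamma$ and $\delta/\gamma$ are abelian, then $\delta$ is abelian.} Let $(w,u,v)\in R(\delta)$. Then $u\mathrel\gamma v$, because $\delta/\gamma$ is abelian. Hence $m(v,u,u)=v$ by (2). Applying $m$ to the triples $(w,u,v)$, $(w,u,u)$ and $(u,u,u)$ we get
$$(w_1,u,v)\in R(\delta)\qquad\text{for }w_1=m(w,w,u).$$
By (2) for $\delta/\gamma$ we have $w_1\mathrel\gamma u$, so $m(w_1,w_1,u)=u$. Repeating the step with $w_1$ in place of $w$ gives $(u,u,v)\in R(\delta)$. Thus $u=v$ by \eqref{eq:weak}.

(5) \textit{Independence.} Let $g$ be an idempotent $r$-ary term and $\varepsilon\in\{x,y\}^r$. Write $\varepsilon(a,b)$ for the result of substituting $a,b$ for $x,y$. Suppose that
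$$g(\varepsilon(a,b))=a\qquad\text{whenever }a\mathrel\alpha b.$$
We claim that, on each $\alpha'$-class, $g$ does not depend on any position $l$ with $\varepsilon_l=y$.

It suffices to take $c_1,\dots,c_r$ in one $\alpha$-class and a triple $(w,c_l,c_l')\in R(\alpha)$, and to show that replacing $c_l$ by $c_l'$ does not change $e=g(c_1,\dots,c_r)$. Denote the new value by $e'$. Apply $g$ to the following triples of $R(\alpha)$: in position $l$ take $(w,c_l,c_l')$; in the other positions $i$ take $(w,c_i,c_i)$ if $\varepsilon_i=y$, and $(e,c_i,c_i)$ if $\varepsilon_i=x$. The first entry of the result is $g(\varepsilon(e,w))=e$. So $(e,e,e')\in R(\alpha)$, and $e=e'$ by \eqref{eq:weak}.

(6) \textit{Levels.} Say that $\alpha$ has \textit{level} $j$ if $s_j(a,b)=a$ whenever $a\mathrel\alpha b$. Every congruence has level $0$, and only the zero congruence has level $\ell$. We prove that if $\alpha$ has level $j<\ell$, then $\alpha'$ has level $j+1$. Put $k=k_j$ and let $a\mathrel{\alpha'}b$.

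Suppose first that $s_j=p_j(y,x,y)$. By (5), $p_j$ does not depend on its first position on the $\alpha'$-class of $a$. Thus \eqref{eq:chain} gives $s_{j+1}(a,b)=s_j(a,b)=a$.

Suppose next that $s_j=p_j(f_k(x,y),x,y)$ and $s_{j+1}=p_j(y,x,y)$. By (5), the function $g(\mathbf z)=p_j(f(\mathbf z),a,b)$ on that class depends at most on $z_k$. Taking $\sigma,\tau$ from \eqref{eq:taylor}, we get
$$a=s_j(a,b)=g(\sigma(a,b))=g(\tau(a,b))=g(b,\dots,b)=s_{j+1}(a,b).$$

(7) \textit{Every congruence of level $j$, in every algebra of $\cv$, is abelian.} We use downward induction on $j$, the case $j=\ell$ being trivial. Let $\alpha$ have level $j<\ell$. By Zorn's lemma there is a maximal abelian congruence $\gamma\subseteq\alpha$. Assume $\gamma\neq\alpha$.

The congruence $\alpha/\gamma$ has level $j$. If it is not abelian, then $(\alpha/\gamma)'$ is nonzero, and it is abelian by (6) and the induction hypothesis. In either case $\alpha/\gamma$ contains a nonzero abelian congruence $\delta/\gamma$. By (4), $\delta$ is abelian. This contradicts the maximality of $\gamma$.

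For $j=0$ we conclude that all algebras of $\cv$ are abelian. By (2), $m$ is a Mal'cev term of $\cv$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\cv$ be a nontrivial variety with a Taylor term.
\begin{enumerate}
\item For sufficiently closed $\lambda$, the codensity monad of $\cv_\lambda\hookrightarrow\cv$ is an ultrafilter monad iff $\cv$ is affine or $\lambda$ is strongly compact.
\item $\cv$ has a small codense subcategory iff $\cv$ is affine and \textup{(M)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Sufficiency follows from Theorem \ref{T:compact}, and from Theorem \ref{T:cells} with Example \ref{E:cells}(c). If $\cv$ is not affine, then it is not weakly abelian, by Theorem \ref{T:affine}. So Proposition \ref{P:obstruction} applies.

(2) If $\cv$ has a small codense subcategory, then $\TT_\lambda$ is trivial, and thus an ultrafilter monad, for all large $\lambda$. Taking for $\lambda$ a sufficiently closed successor cardinal, we see from (1) that $\cv$ is affine. For affine varieties use Corollary \ref{C:Isbell}.
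\end{proof}

\begin{remark}
The Taylor term cannot be omitted: $\Set$ has enough cells and is not affine. For an arbitrary variety, Proposition \ref{P:obstruction} shows that a small codense subcategory forces it to be weakly abelian. We leave open which weakly abelian varieties without a Taylor term have one.
\end{remark}

\begin{noname}
The table collects our results for sufficiently closed $\lambda$. Preorders are excluded.

\vskip3mm
\begin{center}
\begin{tabular}{|p{5.2cm}|p{3.2cm}|p{2.4cm}|}
\hline
Category & $\TT_\lambda$ is an ultrafilter monad & Small codense subcategory\\
\hline\hline
Grothendieck toposes & always & iff (M)\\ \hline
Grothendieck abelian categories & always & iff (M)\\ \hline
locally finitely presentable additive categories & always & iff (M)\\ \hline
affine varieties & always & iff (M)\\ \hline
all other Taylor varieties & iff $\lambda$ is strongly compact & never\\ \hline
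monoids, posets & iff $\lambda$ is strongly compact & never\\ \hline
\end{tabular}
\end{center}
\end{noname}

\section{Finitely presentable algebras}

In this section $\lambda=\omega$, and the ultrafilter lemma takes the place of strong compactness.

\begin{example}\label{E:fp}
Let $\cv$ be a variety in which finitely presentable algebras are closed under finite products and subalgebras. Then $\TT_\omega$ is an ultrafilter monad. Indeed, for $\xi\in TX$ the fibres $a^{-1}(\psi_a(\xi))$ are nonempty, because the image of $a$ is finitely presentable. Using products we see that they form a filter base. Every ultrafilter containing them converges to $\xi$.

This applies to sets, semilattices, vector spaces and $M$-sets for finite $M$. So the $D$-ultrafilters of \cite{AS} on these algebras are limits of ordinary ultrafilters. It also applies to modules over a left Noetherian ring.
\end{example}

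For groups, closure under subalgebras fails. The conclusion nevertheless holds, thanks to Higman's theorem \cite{H}: every group with a recursive set of generators and a recursively enumerable set of relations embeds into a finitely presentable group, and the embedding is computable on generators.

\begin{theorem}\label{T:groups}
The codensity monad of finitely presentable groups is an ultrafilter monad. It is given by
$$TX=\lim_N X/N,$$
where $N$ ranges over the normal subgroups for which $X/N$ embeds into a finitely presentable group.
\end{theorem}

\begin{proof}
Let $\xi\in TX$ and let $a:X\to H$ with $H$ finitely presentable. We prove that $\psi_a(\xi)$ lies in $L=a[X]$. This suffices. Indeed, the fibres $a^{-1}(\psi_a(\xi))$ are then cosets of the kernels, and using finite products we see that they are compatible. Conversely, every compatible choice of cosets defines an element of $TX$. Ultrafilters converging to $\xi$ are obtained as in Example \ref{E:fp}.

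(1) Consider the tree of all finite sequences $s$ of words in the generators of $H$. Let $H_s\subseteq H$ be the subgroup generated by $s$. Let $K$ be the tree product of the groups $H_s$, amalgamated along the inclusions $H_s\subseteq H_{s'}$ for one-step extensions $s'$ of $s$. The relations of $H$ are recursively enumerable, hence so are those of $K$. The inclusions into $H$ induce a computable homomorphism $k:K\to H$.

Choose words $w_1,w_2,\dots$ representing all elements of $L$; this sequence need not be computable. Put $s_n=(w_1,\dots,w_n)$. The union $L'$ of the groups $H_{s_n}$ in $K$ is mapped by $k$ isomorphically onto $L$. Thus $a=k\cdot a'$ for a homomorphism $a':X\to K$ with image $L'$.

(2) Let $K_n\subseteq K$ be generated by the groups $H_s$ with $s$ extending $s_n$. Then
$$\textstyle\bigcap_nK_n=L'.$$
Clearly $L'\subseteq K_n$. For the converse, $K$ is the amalgamated product, over $H_{s_n}$, of $K_n$ and the tree product $K^n$ of all $H_s$ with $s$ not properly extending $s_n$. Therefore $K_n\cap K^n=H_{s_n}\subseteq L'$. And every element of $K$ lies in $K^n$ for large $n$.

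(3) Choose a computable embedding $j:K\to H'$ with $H'$ finitely presentable. Put $P=H'\times H$ and $e=\langle j,k\rangle:K\to P$. For each fixed $n$, the subgroup $e[K_n]$ is generated by a recursively enumerable set of words. By Higman's theorem, the amalgamated product $P*_{e[K_n]}P$ embeds into a finitely presentable group. The two resulting homomorphisms from $P$ into that group have the equalizer $e[K_n]$.

These two homomorphisms agree on the image of $b=e\cdot a'$, and hence at $\psi_b(\xi)$. As $n$ is arbitrary and $e$ is injective, (2) gives $\psi_b(\xi)\in e[L']$. Projecting to $H$, we obtain $\psi_a(\xi)\in L$.
\end{proof}

In particular, $\eta_X$ is invertible for every subgroup $X$ of a finitely presentable group, e.g., for every countable free group.

\begin{thebibliography}{99}

\bibitem{ABCPR} J.~Ad\'amek, A.~Brooke-Taylor, T.~Campion, L.~Positselski and J.~Rosick\'y, Colimit-dense subcategories, \textit{Comment. Math. Univ. Carolinae} 60 (2019), 447--462.

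\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \textit{Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.

\bibitem{AS} J.~Ad\'amek and L.~Sousa, D-ultrafilters and their monads, \textit{Adv. Math.} 377 (2021), 107486.

\bibitem{BKS} L.~Barto, M.~Kozik and D.~Stanovsk\'y, Mal'tsev conditions, lack of absorption, and solvability, \textit{Algebra Universalis} 74 (2015), 185--206.

\bibitem{Beke} T.~Beke, Sheafifiable homotopy model categories, \textit{Math. Proc. Cambridge Philos. Soc.} 129 (2000), 447--475.

\bibitem{DKS} T.~Dent, K.~A.~Kearnes and \'A.~Szendrei, An easy test for congruence modularity, \textit{Algebra Universalis} 67 (2012), 375--392.

\bibitem{EM} P.~C.~Eklof and A.~H.~Mekler, \textit{Almost Free Modules}, revised edition, North-Holland, 2002.

\bibitem{FM} R.~Freese and R.~McKenzie, \textit{Commutator Theory for Congruence Modular Varieties}, Cambridge University Press, 1987.

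\bibitem{GPR} T.~Gei{\ss}, P.~P\"utzst\"uck and M.~Ramzi, Cocompactness and presentability, arXiv:2609.20533.

\bibitem{H} G.~Higman, Subgroups of finitely presented groups, \textit{Proc. Roy. Soc. London Ser. A} 262 (1961), 455--475.

\bibitem{I1} J.~R.~Isbell, Adequate subcategories, \textit{Illinois J. Math.} 4 (1960), 541--552.

\bibitem{I2} J.~R.~Isbell, Subobjects, adequacy, completeness and categories of algebras, \textit{Rozprawy Mat.} 36 (1964).

\bibitem{KK} K.~A.~Kearnes and E.~W.~Kiss, Residual smallness and weak centrality, \textit{Internat. J. Algebra Comput.} 13 (2003), 35--59.

\bibitem{KS} K.~A.~Kearnes and \'A.~Szendrei, The relationship between two commutators, \textit{Internat. J. Algebra Comput.} 8 (1998), 497--531.

\bibitem{Kelly} G.~M.~Kelly, \textit{Basic Concepts of Enriched Category Theory}, Cambridge University Press, 1982.

\bibitem{KG} J.~F.~Kennison and D.~Gildenhuys, Equational completion, model induced triples and pro-objects, \textit{J. Pure Appl. Algebra} 1 (1971), 317--346.

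\bibitem{Ke} J.~Ketonen, Strong compactness and other cardinal sins, \textit{Ann. Math. Logic} 5 (1972), 47--76.

\bibitem{L} T.~Leinster, Codensity and the ultrafilter monad, \textit{Theory Appl. Categ.} 28 (2013), 332--370.

\bibitem{LUMW} F.~Lenke, H.~Urbat, S.~Milius and N.~Wittrock, Codensity monads via density and duality, arXiv:2509.26197.

\bibitem{LPRV} M.~Lieberman, L.~Positselski, J.~Rosick\'y and S.~Vasey, Cofibrant generation of pure monomorphisms, \textit{J. Algebra} 560 (2020), 1297--1310.

\bibitem{LRV} M.~Lieberman, J.~Rosick\'y and S.~Vasey, Cellular categories and stable independence, \textit{J. Symb. Log.} 88 (2023), 811--834.

\bibitem{MRV} M.~Makkai, J.~Rosick\'y and L.~Vok\v r\'{\i}nek, On a fat small object argument, \textit{Adv. Math.} 254 (2014), 49--68.

\bibitem{Ri} C.~M.~Ringel, The intersection property of amalgamations, \textit{J. Pure Appl. Algebra} 2 (1972), 341--342.

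\bibitem{R} J.~Rosick\'y, Codensity and binding categories, \textit{Comment. Math. Univ. Carolinae} 16 (1975), 515--529.

\bibitem{T} W.~Taylor, Varieties obeying homotopy laws, \textit{Canad. J. Math.} 29 (1977), 498--527.

\end{thebibliography}
\end{document}
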